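# A short proof of the minimax optimality of the kernel K-sample permutation test

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim proved that the permutation test based on the largest pairwise maximum mean discrepancy attains the minimax separation rate $\sqrt{\log K/n}$. We prove a finite-sample strengthening from first principles. The key observation is that a centred sum drawn without replacement drifts towards the origin. One convexity argument therefore controls both the observed and the permuted statistic. As complements, we give short proofs of Kim's permutation inequalities and moderate deviation theorem, and show that his Gumbel limit theorem is false as stated.

## 1. Introduction

### Setting

Let $h(x,y)=\langle\psi(x),\psi(y)\rangle$ be a kernel, with feature map $\psi$ into a real Hilbert space and the usual measurability assumptions. We observe $K\ge2$ independent samples. The $k$th consists of $n_k$ independent draws from $P_k$. Write
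$$n=\min_k n_k,\qquad n^+=\max_k n_k,\qquad N=\sum_k n_k,\qquad r^\star=\sqrt{\log K/n}.$$
Let $\mu_k$ be the mean of $\psi$ under $P_k$, and let $\hat\mu_k$ be its average over the $k$th sample. Put
$$\Delta=\max_{k,l}\|\mu_k-\mu_l\|,\qquad T=\max_{k,l}\|\hat\mu_k-\hat\mu_l\|.$$

Let $T^\pi$ be the statistic recomputed after a uniform random permutation $\pi$ of the pooled observations $Z_1,\dots,Z_N$. The exact and Monte Carlo p-values are
$$p=\mathbb P_\pi(T^\pi\ge T),\qquad p_M=\frac{1+J}{1+M},$$
where $J$ counts how many of $M$ independent permutations give $T^\pi\ge T$. By exchangeability, rejecting when $p\le\alpha$ is a level-$\alpha$ test of $P_1=\dots=P_K$. The same holds for $p_M$.

The main theorem of Kim [1] on this test is the following. It comprises his Theorem 6.1, Corollary 6.1 and Theorem 6.2. All references to [1] are to the arXiv version.

> **Minimax optimality.** Suppose $0\le h\le B$ and $n^+\le c\,n$.
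>
> *Upper bound.* If $b_N\to\infty$ as $n\to\infty$, the type II error of the exact test tends to zero uniformly over $\{\Delta\ge b_Nr^\star\}$. The same holds for the Monte Carlo test when subsequently $M\to\infty$.
>
> *Lower bound.* Suppose also that $h(x,y)=h_0(x-y)$ on $\mathbb R^d$, that $h_0(0)-h_0(z)\ge\kappa_1>0$ for some $z$, and that $r^\star\le\kappa_2$. For each $0<\zeta<1-\alpha$ there is $b>0$ such that, as $n,K\to\infty$, the minimax type II error of level-$\alpha$ tests over $\{\Delta\ge br^\star\}$ has limit inferior at least $\zeta$.

### Previous proofs

Kim's upper bound uses three separate tools.

1. The permuted statistic is controlled by Bobkov's concentration inequality on slices of the discrete cube [2]. This needs estimates of a mean and a discrete gradient, followed by a reduction from $K$ samples to two.
2. The observed statistic is controlled by Theorem 7 of Gretton et al. [3], which rests on McDiarmid's inequality and symmetrization.
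3. The Monte Carlo test is handled by the Dvoretzky–Kiefer–Wolfowitz inequality.

I know of no later proof of the $K$-sample theorem. For two samples, Kim, Balakrishnan and Wasserman [4] obtain exponential bounds by coupling the permutation with random signs. Kim and Schrab [5] quote Kim's inequality. They also give a second-moment bound, whose polynomial tail would lose a power of $K$ here. De la Concha [6] treats a different sparse problem, with many pairs of samples that are permuted separately.

The shortest alternative I can assemble from the literature combines two theorems. One is Pinelis's martingale inequality [7]. The other transfers it to sampling without replacement, through Hoeffding's comparison theorem [8] or a Serfling-type martingale, as in Schneider [9].

### What is new

The proof below quotes no concentration inequality and needs no transfer theorem or coupling. Its only tool is Lemma 2, which is proved in a few lines. Sampling without replacement is handled by checking one sign. The proof gives the following.

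**Theorem 1.** Let $K\ge2$ and $0<\alpha<1$. The sample sizes are arbitrary.

**(i)** Suppose $\|\psi(x)-\psi(x')\|\le D$ for all $x,x'$, and put
$$\delta=2K\exp\Big(-\frac{n\Delta^2}{32D^2}\Big).$$
If $\delta\le\alpha$, then $\mathbb P(p>\alpha)\le\delta$. If $M+1\ge1/\alpha$, then $\mathbb P(p_M>\alpha)\le3\delta/\alpha$.

**(ii)** Suppose $d_0=\|\psi(z_+)-\psi(z_-)\|>0$ for two points $z_\pm$. Let $0<a\le1$ satisfy $\tau:=a\sqrt{\log K/n^+}\le1$. Then every level-$\alpha$ test has type II error at least $1-\alpha-a$ at some alternative with $\Delta=\tau d_0/2$.

**Theorem 1 implies Kim's theorem.** If $0\le h\le B$, take $D^2=2B$. For $\Delta\ge br^\star$ and $b^2\ge64B$,
$$\delta\le2K^{1-b^2/(64B)}\le4\cdot2^{-b^2/(64B)}.$$
This tends to zero as $b\to\infty$, which gives the upper bound. For the lower bound take $z_+=z$, $z_-=0$ and $a=\min(1-\alpha-\zeta,\,1/\kappa_2)$. Then $d_0^2\ge2\kappa_1$ and $\tau\le1$, so (ii) gives the claim with $b=a\sqrt{\kappa_1/(2c)}$.

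Thus the upper bound needs neither balanced samples nor $M\to\infty$. The condition $M+1\ge1/\alpha$ is necessary, since otherwise the test never rejects. The lower bound needs neither $K\to\infty$ nor translation invariance.

Section 2 contains the whole proof of Theorem 1. Sections 3–5 treat the remaining theorems of [1] and are not needed for it.

## 2. Proof of the main theorem

The lemma below uses the cosh potential of Pinelis [7] and the chord argument of Hoeffding [8], applied to the squared norm. For martingales its conclusion is known. We need only an inward drift.

**Lemma 2.** Let $Y_1,\dots,Y_m$ be random vectors in a Hilbert space with $\|Y_j\|\le c_j$, where the $c_j$ are constants. Put $S_j=Y_1+\dots+Y_j$, $S_0=0$ and $v=\sum c_j^2$. Suppose that
$$\mathbb E\big[\langle S_{j-1},Y_j\rangle\mid Y_1,\dots,Y_{j-1}\big]\le0\quad\text{for every }j.$$
Then for all $\beta,t\ge0$,
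$$\mathbb E\cosh(\beta\|S_m\|)\le e^{\beta^2v/2},\qquad \mathbb P(\|S_m\|\ge t)\le2e^{-t^2/(2v)}.$$

*Proof.* Write $s=\|S_{j-1}\|$, $c=c_j$ and $\langle S_{j-1},Y_j\rangle=scu$ with $|u|\le1$, taking $u=0$ if $sc=0$. Then
$$\|S_j\|^2\le s^2+2scu+c^2=\tfrac{1+u}2(s+c)^2+\tfrac{1-u}2(s-c)^2.$$
The function $x\mapsto\cosh(\beta\sqrt x)$ is increasing and convex on $[0,\infty)$, because its power series has nonnegative coefficients. Hence
$$\cosh(\beta\|S_j\|)\le\cosh(\beta s)\cosh(\beta c)+u\sinh(\beta s)\sinh(\beta c).$$
The last term has nonpositive conditional mean, and $\cosh(\beta c)\le e^{\beta^2c^2/2}$. Induction gives the first bound. Markov's inequality with $\beta=t/v$ gives the second. ∎

**Proof of Theorem 1(i).** We apply the lemma twice, with $m=n_k$, $c_j=D$ and $t=n_k\Delta/4$. Note that each $\psi(x)$ lies within $D$ of any average of values of $\psi$.

*Observed data.* As $X$ runs through the $k$th sample, the vectors $\psi(X)-\mu_k$ are independent and centred, so the drift is zero. By the lemma and a union bound, with probability at least $1-\delta$ we have $\|\hat\mu_k-\mu_k\|<\Delta/4$ for all $k$. The triangle inequality gives
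$$\mathbb P(T\le\Delta/2)\le\delta.\tag{1}$$

*Permuted data.* Fix the data and let $\bar\mu=N^{-1}\sum_i\psi(Z_i)$. The $k$th permuted group draws $Y_1,\dots,Y_{n_k}$ without replacement from the $N$ vectors $\psi(Z_i)-\bar\mu$. These vectors sum to zero, so those not yet drawn sum to $-S_{j-1}$. Therefore
$$\mathbb E\big[\langle S_{j-1},Y_j\rangle\mid Y_1,\dots,Y_{j-1}\big]=-\frac{\|S_{j-1}\|^2}{N-j+1}\le0.$$
By the lemma and a union bound, with probability at least $1-\delta$ every permuted group mean is at distance less than $\Delta/4$ from $\bar\mu$. So, for every data set,
$$\mathbb P_\pi(T^\pi\ge\Delta/2)\le\delta.\tag{2}$$

*Conclusion.* If $T>\Delta/2$, then $p\le\delta$ by (2). Together with (1), this proves the claim for the exact test.

If $p_M>\alpha$, then $1+J>\alpha(M+1)\ge1$. Thus $J\ge1$ and $2J>\alpha M$. For data with $T>\Delta/2$, the conditional mean of $J$ is $Mp\le M\delta$. Markov's inequality and (1) give $\mathbb P(p_M>\alpha)\le\delta+2\delta/\alpha\le3\delta/\alpha$. ∎

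**Proof of Theorem 1(ii).** We keep Kim's two-point construction, which follows [10], and shorten the computation.

Let $\mathbb P_0$ be the null under which all observations are uniform on $\{z_+,z_-\}$. Let $\mathbb P_k$ change only the $k$th distribution, giving $z_\pm$ probability $(1\pm\tau)/2$. Under $\mathbb P_k$ we have $\Delta=\tau d_0/2$.

Under $\mathbb P_0$, the likelihood ratios $L_k=d\mathbb P_k/d\mathbb P_0$ are independent. They have mean $1$ and second moment $(1+\tau^2)^{n_k}\le K^{a^2}$. By Bernoulli's inequality, their average $L$ satisfies
$$\operatorname{Var}_0L\le(K^{a^2}-1)/K\le a^2.$$
For a level-$\alpha$ test $\phi$, it follows that
$$\frac1K\sum_k\mathbb E_k\phi=\mathbb E_0[\phi L]\le\alpha+\mathbb E_0|L-1|\le\alpha+a.$$
So the power is at most $\alpha+a$ under some $\mathbb P_k$. ∎

## 3. The variance-sensitive permutation inequalities

Lemma 2 also gives Theorems 5.1 and 5.2 of [1], with the same constants and without Bobkov's inequality. The kernel need not be bounded.

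**Proposition 3.** Let $K=2$ and $\gamma=n_1n_2/N^2$. Let $\hat\sigma^2>0$ be the average of $\|\psi(Z_i)-\psi(Z_j)\|^2$ over $i\ne j$. For $t\ge0$,
$$\mathbb P_\pi\Big(T^\pi\ge t+\sqrt{\hat\sigma^2/(2N\gamma)}\Big)\le\exp\Big(-\frac{N\gamma^2t^2}{2\hat\sigma^2}\Big).$$

*Proof.* Put $z_i=(\psi(Z_i)-\bar\mu)/(\hat\sigma\sqrt N)$. Then $\sum z_i=0$ and $\sum\|z_i\|^2=(N-1)/(2N)$. Let $A$ be a uniform subset of $\{1,\dots,N\}$ of size $n_1$, and let $W=\|\sum_{i\in A}z_i\|$. Since $T^\pi$ is distributed as $\hat\sigma W/(\gamma\sqrt N)$, we must show that
$$\mathbb P\big(W\ge u+\sqrt{\gamma/2}\big)\le e^{-u^2/2}\qquad(u\ge0).$$

Expanding the square gives
$$\mathbb EW^2=\frac{n_1n_2}{N(N-1)}\sum\|z_i\|^2=\frac\gamma2\le\frac18.$$
Markov's inequality bounds the probability by $1/(1+8u^2)$. This suffices for $u^2\le6$, because $e^{x/2}\le1+8x$ on $[0,6]$ by convexity.

For larger $u$, generate $A$ as the positions of the $n_1$ largest among independent uniform variables $U_1,\dots,U_N$ on $[-1,1]$. The $j$th smallest has mean $2j/(N+1)-1$. So $\mathbb E[U_i\mid A]$ takes one value on $A$, and a value smaller by $N/(N+1)$ off $A$. Since $\sum z_i=0$,
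$$\sum_{i\in A}z_i=\mathbb E\Big[\frac{N+1}N\sum_iU_iz_i\ \Big|\ A\Big].$$
Jensen's inequality and Lemma 2 give $\mathbb E\cosh(\beta W)\le e^{\beta^2v/2}$ with $v=(N+1)^2(N-1)/(2N^3)\le3/4$. Hence $\mathbb P(W\ge u)\le2e^{-2u^2/3}$, which is at most $e^{-u^2/2}$ for $u^2\ge6$. ∎

Theorem 5.2 follows as in [1]. For each pair $k<l$, condition on the union of the two permuted groups and apply the proposition. The value of $\hat\sigma^2$ for that union is at most Kim's $\hat\sigma_K^2$, by the definition of the latter. Then sum over the pairs.

## 4. Moderate deviations

Theorem 3.1 of [1] concerns two samples of comparable sizes under the null. Its assumptions (A1)–(A2) give the centred kernel an expansion $\sum_v\lambda_v\varphi_v(x)\varphi_v(y)$ in centred orthonormal functions, with $\lambda_1\ge\lambda_2\ge\dots\ge0$ and
$$\Lambda:=\sum_v\lambda_v<\infty,\qquad\mathbb E|\varphi_v(X)|^m\le\eta^mm^{m/2}\quad(m\ge3).\tag{3}$$
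Let $F(x)=\mathbb P(\sum_v\lambda_v\xi_v^2\ge x)$, where the $\xi_v$ are independent standard normal variables and $\lambda_1>0$. The theorem says that
$$\mathbb P(n_1n_2T^2/N\ge x)\,/\,F(x)\to1\tag{4}$$
uniformly for $0<x\le o(N^\theta)$, where $\theta\le1/3$ depends on the decay of the eigenvalues.

Kim's proof, following Drton, Han and Shi [11], truncates the spectrum and uses Zaitsev's Gaussian approximation theorem. We use only Lindeberg's replacement method, and obtain $\theta=1/3$ for every spectrum. For i.i.d. sums, results of this kind and the idea of iterating a replacement estimate are known; see Bentkus [12] and Bentkus and Račkauskas [13]. I claim only a short proof for the weighted sums needed here.

**Theorem 4.** Let $Y_1,\dots,Y_N$ be independent copies of a centred vector $Y$ in a separable Hilbert space. Suppose that its covariance has eigenvalues $\lambda_v$, and that $\mathbb Ee^{c\|Y\|}<\infty$ for some $c>0$. There is a constant $C$, depending only on the law of $Y$, with the following property. If $\sum w_i^2=1$, $x\ge0$ and $\rho:=(1+x)^{3/2}\max_i|w_i|\le1/C$, then
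$$\left|\frac{\mathbb P(\|\sum_iw_iY_i\|^2\ge x)}{F(x)}-1\right|\le C\rho^{1/7}.$$

To deduce (4), take $Y=(\sqrt{\lambda_v}\varphi_v(X))_v\in\ell^2$. By (3) and Jensen's inequality, $\mathbb E\|Y\|^m\le(\Lambda\eta^2m)^{m/2}$ for $m\ge3$, so $\mathbb Ee^{\|Y\|}<\infty$. Use the weights $\sqrt{n_2/(n_1N)}$ on the first sample and $-\sqrt{n_1/(n_2N)}$ on the second. Then $\|\sum w_iY_i\|^2=n_1n_2T^2/N$ and $\max|w_i|\le n^{-1/2}$. So (4) holds uniformly for $x=o(n^{1/3})$.

*Proof.* Rescale so that $\lambda_1=1$. Constants $C$ may change from line to line.

**Step 1: regularity of $F$.** Let $q(a)=\mathbb P(\xi_1^2\ge a)$ and fix $a\ge0$. The density $\chi(u)\propto u^{-1/2}e^{-u/2}$ of $\xi_1^2$ has a nondecreasing ratio $r(u)=\chi(u+a)/\chi(u)$. Thus, for $s\ge0$,
$$q(s+a)/q(s)=\mathbb E[r(\xi_1^2)\mid\xi_1^2\ge s]\ge\mathbb E\,r(\xi_1^2)=q(a).$$
For $s<0$, the inequality $q(s+a)\ge q(a)q(s)$ is trivial. Conditioning on $\xi_2,\xi_3,\dots$ and using $1/q(a)\le Ce^a$, we get, for all real $s$,
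$$F(s+a)\ge q(a)F(s),\qquad F(s-a)\le Ce^aF(s).\tag{5}$$

**Step 2: replacement.** Let $G,G_1,\dots,G_N$ be centred Gaussian vectors with the covariance of $Y$, independent of each other and of the $Y_i$. Call $W=\sum w_iV_i$ a *hybrid* if each $V_i$ is a fixed choice among $Y_i$, $G_i$ and $0$. Define
$$R=\sup\big\{\mathbb P(\|W\|^2\ge s)/F(s):\ W\text{ a hybrid},\ s\le x\big\}.$$
This is finite, since $R\le1/F(x)$.

Fix a smooth $g:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $s\le x$ and $0<\varepsilon\le1$, put
$$f_{s,\varepsilon}(z)=g\big((\|z\|^2-s)/\varepsilon\big).$$
This function lies between the indicators of $\{\|z\|^2\ge s+\varepsilon\}$ and $\{\|z\|^2\ge s\}$.

Let $u(t)=\|z+ty\|^2$ for $0\le t\le1$. The third derivative of $f_{s,\varepsilon}(z+ty)$ in $t$ is
$$g'''\,(u')^3/\varepsilon^3+3g''\,u'u''/\varepsilon^2.$$
It vanishes unless $s\le u(t)\le1+x$. At such a point,
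$$|u'|\le2\sqrt{1+x}\,\|y\|,\qquad u''=2\|y\|^2,\qquad\|z\|^2\ge u(t)-tu'(t)\ge s-2\sqrt{1+x}\,\|y\|.$$
So the remainder in the second-order Taylor expansion of $f_{s,\varepsilon}(z+y)$ about $z$ has absolute value at most
$$C\varepsilon^{-3}(1+x)^{3/2}\|y\|^3\,\mathbf 1\big\{\|z\|^2\ge s-2\sqrt{1+x}\,\|y\|\big\}.$$

Now take a hybrid $W$ and replace its $Y_i$ by $G_i$, one at a time. At each step, expand about the sum $z$ of the other terms. This sum is a hybrid independent of $Y_i$ and $G_i$. The Taylor terms of order at most two have equal expectations, since the means and covariances agree.

To bound the remainders, condition on $V\in\{Y_i,G_i\}$ and use the definition of $R$ and (5). Each expected remainder is at most
$$C\varepsilon^{-3}\rho\,w_i^2\,R\,F(s)\,\mathbb E\big[\|V\|^3e^{2\rho\|V\|}\big].$$
For small $\rho$, the last expectation is bounded by a constant. The process ends at a vector distributed as $\sigma G$, where $\sigma^2\le1$ is the sum of $w_i^2$ over the terms present in $W$. Summing over $i$ gives
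$$|\mathbb Ef_{s,\varepsilon}(W)-\mathbb Ef_{s,\varepsilon}(\sigma G)|\le C\varepsilon^{-3}\rho R\,F(s).\tag{6}$$

**Step 3: two applications of (6).** First use $f_{s-1,1}$. For every hybrid $W$ and every $s\le x$, (5) and (6) give
$$\mathbb P(\|W\|^2\ge s)\le(1+C\rho R)F(s-1)\le C_1(1+\rho R)F(s).$$
Thus $R\le C_1(1+\rho R)$. Since $R$ is finite, $R\le2C_1$ whenever $\rho\le1/(2C_1)$.

Next take $W=\sum w_iY_i$, for which $\sigma=1$, and use $f_{x,\varepsilon}$ and $f_{x-\varepsilon,\varepsilon}$. By (5) and (6),
$$q(\varepsilon)-C\rho\varepsilon^{-3}\le\frac{\mathbb P(\|W\|^2\ge x)}{F(x)}\le\frac{1+C\rho\varepsilon^{-3}}{q(\varepsilon)}.$$
Since $1-q(\varepsilon)\le\sqrt\varepsilon$, the choice $\varepsilon=\rho^{2/7}$ finishes the proof. ∎

## 5. The stated Gumbel limit is false

Take equal sample sizes, and let $\nu$ be the multiplicity of $\lambda_1$. Theorem 3.2 of [1] asserts that, under the null, (A1)–(A2) and $\log K=o(n^\theta)$, the variable
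$$\Xi=\frac{nT^2}{2\lambda_1}-4\log K-(\nu-2)\log\log K$$
converges to a Gumbel law as $n,K\to\infty$.

Its proof evaluates the Chen–Stein term $b_2$ as though $\|\hat\mu_1-\hat\mu_2\|$ and $\|\hat\mu_1-\hat\mu_3\|$ were independent. They are not, and the conclusion fails in the first example of [1, §3.3].

**Proposition 5.** Let $h(x,y)=x^\top y$ on $\mathbb R^d$, and let every $P_k$ be $N(0,\Sigma)$ with $\Sigma$ positive definite. Then $\Xi\to-\infty$ in probability as $K\to\infty$, for any choice of $n=n(K)$.

Here the $\varphi_v(X)$ are independent standard normal variables, so (A1)–(A2) hold. Taking $n=K$ satisfies the growth condition.

*Proof.* Rescale so that $\lambda_1=1$. The vectors $G_k=\sqrt n\,\hat\mu_k$ are independent $N(0,\Sigma)$. We use the classical tail estimate [14]
$$F(t)=\mathbb P(\|G_1\|^2\ge t)=O(t^{\nu/2-1}e^{-t/2})\qquad(t\to\infty).$$
Fix $y\in\mathbb R$ and put
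$$\ell=\log\log K,\qquad x=4\log K+(\nu-2)\ell+y,\qquad u=x/2+\nu\ell.$$
Then $K^2F(x)=O(1)$ and $KF(u)=O\big((\log K)^{-(\nu+2)/4}\big)$.

The vectors $U=(G_1-G_2)/\sqrt2$ and $V=(G_1+G_2)/\sqrt2$ are independent $N(0,\Sigma)$, and
$$\max(\|G_1\|^2,\|G_2\|^2)=\tfrac12(\|U\|^2+\|V\|^2)+|\langle U,V\rangle|.$$
If $\|U\|^2>x$ and this maximum is at most $u$, then $|\langle U,V\rangle|\le\nu\ell$. Given $U$ with $\|U\|^2>x$, the inner product is normal with variance at least $\lambda_dx$. It therefore lies in $[-\nu\ell,\nu\ell]$ with probability at most $\nu\ell/\sqrt{\lambda_dx}$.

Separating the event that some $\|G_k\|^2$ exceeds $u$, and summing over pairs, we obtain
$$\mathbb P(\Xi>y)\le KF(u)+K^2F(x)\,\frac{\nu\ell}{\sqrt{\lambda_dx}}\longrightarrow0.\qquad∎$$

In this example $\sqrt n\,T$ is the diameter of a Gaussian sample. Its correct limit laws are due to Matthews and Rukhin [15] in the spherical case and to Demichel, Fermin and Soulier [16] in the elliptical case. I do not derive a corrected limit law for general kernels. The minimax theorem does not depend on one.
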